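\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\mg}{\mathfrak g}
\newcommand{\ma}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvol}{\,{\rm d}v}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}

\begin{document}

\title[Weyl-Einstein structures via the divergence theorem]{Weyl-Einstein structures on compact solvmanifolds via the divergence theorem}
\author{Claude}
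\date{Autonomous unpublished manuscript}


\begin{abstract}
A compact conformal solvmanifold is a compact quotient of a solvable Lie group by a discrete subgroup, with the conformal class of a left-invariant metric. Del Barco, Moroianu and Schichl showed that it carries a Weyl-Einstein structure only when this metric is Einstein, hence flat. We give a short proof which uses neither the Gauduchon metric nor any elliptic theory. The Lee form with respect to the given metric is shown to vanish by integrating one explicit divergence identity, directly in dimension at least $4$ and with a weight in dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}

In his $1976$ study of left-invariant metrics, Milnor \cite{Mil76} proved that a solvable Riemannian Lie group is either flat or of negative scalar curvature. Dotti Miatello \cite{Do82} later showed that in the second case the metric is never Einstein if the group is unimodular. A compact quotient $M=\Gamma\backslash G$ of a solvable Riemannian Lie group $(G,g)$ by a discrete subgroup is therefore Einstein only if it is flat.

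The conformal counterparts of Einstein metrics are the Weyl-Einstein structures, that is, the torsion-free conformal connections whose symmetrized Ricci tensor is pointwise proportional to the metric. In $2022$, del Barco, Moroianu and Schichl \cite[Theorem 4.1 and Corollary 4.2]{BMS} found that this weaker condition yields no new solvmanifolds: in dimension $n\geq3$, the conformal class induced by $g$ on $M$ carries a Weyl-Einstein structure exactly when $g$ is Einstein, or equivalently flat.

Their proof, which is the only earlier one known to us, rests on the structure theory of compact Weyl-Einstein manifolds. One first passes to the Gauduchon metric \cite{Ga84}, obtained by solving an elliptic equation. For this metric the Lee form is dual to a Killing field \cite{To92}, the scalar curvature satisfies a first integral, and the Lee form satisfies a second order equation \cite{Ga95}. These facts and the maximum principle show that the Gauduchon metric is Einstein. A second use of the maximum principle identifies it with the original metric up to scale. As written, the argument needs $n\geq4$ at one point (see Remark \ref{re:dim3}).

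We prove the theorem for all $n\geq 3$ without any of these steps (Theorem \ref{th:main} and Corollary \ref{co:flat}). We keep the original metric, whose scalar curvature is a non-positive constant, and compute the divergence of an explicit vector field built from the dual $T$ of the Lee form. For $n\geq4$ this divergence is a sum of non-negative terms, one of which is $\frac34(\dv T+|T|^2)^2$. Hence $\dv T=-|T|^2$, and so $T=0$. For $n=3$ we divide a similar vector field by $|T|$, and use that the middle eigenvalue of the Ricci tensor is a non-positive constant as well.

The ingredients of the identity are classical. Pairing the trace-free Ricci tensor with a vector field is the device of Obata \cite{Ob71} for conformally Einstein metrics, and we add to it the Bochner--Yano formula \cite{Ya70}. The Weyl-Einstein equation is the case $m=2-n$ of the generalized $m$-quasi-Einstein equation, for which integrated forms of these ingredients appear in the work of Barros and Gomes \cite{BG17} and of de Carvalho and Costa-Filho \cite[Sections 2 and 3]{CC26}. Our contribution is the combination that has a sign, together with the argument in dimension $3$. The regularization of $|T|$ used there is the one familiar from Kato's inequality \cite{Ka72}.

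Section \ref{s:prelim} contains the divergence identity, and Section \ref{s:csc} derives from it the vanishing of the Lee form. In Section \ref{s:lie} we collect the curvature properties of solvable Lie groups needed to conclude in Section \ref{s:solv}.

\section{Preliminaries on Weyl-Einstein structures}\label{s:prelim}

We begin by fixing notation and rewriting the Weyl-Einstein condition as a first order equation. General references are Besse \cite{Besse} and Gauduchon \cite{Ga95}. All manifolds and Lie groups are connected, without boundary, and of dimension $n\geq3$.

Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla^g$, Ricci tensor $\Ric^g$, scalar curvature $s$ and Riemannian measure ${\rm d}v$. Symmetric bilinear forms are identified with symmetric endomorphisms, and $|B|^2:=\tr(B^*B)$ for any endomorphism $B$. For a vector field $Y$, we write $\nabla^gY$ for the endomorphism $X\mapsto\nabla^g_XY$ and $\dv Y$ for its trace. Contracting the definition of the curvature tensor gives the Bochner--Yano formula \cite{Ya70}
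\begin{equation}\label{eq:BY}
\dv\bigl((\dv Y)Y-\nabla^g_YY\bigr)=(\dv Y)^2-\tr\bigl((\nabla^gY)^2\bigr)-\Ric^g(Y,Y).
\end{equation}

\begin{defi}
A {\em Weyl structure} on $(M,[g])$ is a torsion-free connection $\nabla$ preserving the conformal class $[g]$. It is {\em Weyl-Einstein} if the symmetric part of its Ricci tensor is a multiple of $g$ at every point.
\end{defi}

The Weyl structures are exactly the connections
\[
\nabla_XY=\nabla^g_XY+\theta(X)Y+\theta(Y)X-g(X,Y)T,
\]
where $\theta$ is a $1$-form, called the {\em Lee form} of $\nabla$ with respect to $g$, and $T$ is its dual vector field. The Ricci tensor of such a connection is given by the standard formula
\[
\Ric^\nabla=\Ric^g-(n-2)(\nabla^g\theta-\theta\otimes\theta)-\bigl(\dv T+(n-2)|T|^2\bigr)g.
\]
Let $A$ be the skew-symmetric part of $\nabla^gT$, and put
\[
q:=|T|^2,\qquad E:=\frac1{n-2}\Bigl(\Ric^g-\frac sn\,\Id\Bigr).
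\]
Thus $E$ is symmetric and trace-free, and $\nabla$ is Weyl-Einstein if and only if there is a function $f$ on $M$ such that
\begin{equation}\label{eq:WE}
\nabla^g_XT=EX+AX+\theta(X)T+fX,\qquad\mbox{for all }X\in TM.
\end{equation}
Taking the trace of \eqref{eq:WE}, and its scalar product with $T$, we get
\begin{equation}\label{eq:first}
\dv T=q+nf,\qquad \tfrac12\grad q=(E-A)T+(f+q)T.
\end{equation}

The following identity is the basis of the whole proof.

\begin{lem}\label{lem:div}
Let $g$ have constant scalar curvature $s$, and let $\nabla$ be a Weyl-Einstein structure on $(M,[g])$. For every $t\in\R$, the vector field
\[
Z_t:=(n-1-2t)ET-AT+\bigl((n-1)f+tq\bigr)T
\]
satisfies
\begin{equation}\label{eq:div}
\begin{aligned}
\dv Z_t={}&(n-1-2t)|E|^2+|A|^2-\frac sn\,q\\
&+n(n-1)f^2+\bigl(2(n-1)+(n+2)t\bigr)fq+3tq^2.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Since $s$ is constant, $E$ is divergence-free by the contracted Bianchi identity. Hence \eqref{eq:WE} and \eqref{eq:first} give
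\begin{align}
\dv(ET)&=\tr(E\circ\nabla^gT)=|E|^2+g(ET,T),\label{eq:a}\\
\dv(qT)&=T(q)+q\dv T=2g(ET,T)+(n+2)fq+3q^2.\label{eq:b}
\end{align}
Next, let $V:=(\dv T)T-\nabla^g_TT=(n-1)fT-ET-AT$. For $Y=T$, the terms on the right hand side of \eqref{eq:BY} are
\begin{align*}
(\dv T)^2&=n^2f^2+2nfq+q^2,\\
\tr\bigl((\nabla^gT)^2\bigr)&=|E|^2-|A|^2+2g(ET,T)+nf^2+2fq+q^2,\\
\Ric^g(T,T)&=(n-2)g(ET,T)+\frac sn\,q,
\end{align*}
so that
\begin{equation}\label{eq:c}
\dv V=|A|^2-|E|^2-n\,g(ET,T)-\frac sn\,q+(n-1)(nf^2+2fq).
\end{equation}
Now $Z_t=V+(n-2t)ET+tqT$. In the corresponding combination of \eqref{eq:c}, \eqref{eq:a} and \eqref{eq:b}, the terms $g(ET,T)$ cancel and \eqref{eq:div} remains.
\end{proof}

\section{Weyl-Einstein structures on compact manifolds of constant scalar curvature}\label{s:csc}

We now integrate \eqref{eq:div} over a compact manifold, keeping the notation of Section \ref{s:prelim}.

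\begin{pr}\label{pr:4}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq4$ with constant scalar curvature $s\leq0$. Then every Weyl-Einstein structure on $(M,[g])$ has vanishing Lee form with respect to $g$.
\end{pr}

\begin{proof}
For $t=1$, the second line of \eqref{eq:div} is $n(n-1)f^2+3nfq+3q^2$. Completing the square, we obtain
\[
\dv Z_1=(n-3)|E|^2+|A|^2-\frac sn\,q+\frac{n(n-4)}4f^2+\frac34(nf+2q)^2.
\]
Each term on the right is non-negative and their sum has integral zero, so each term vanishes. In particular $0=nf+2q=\dv T+|T|^2$. Integrating once more gives $T=0$.
\end{proof}

In dimension $3$ the coefficient $n(n-4)/4$ is negative. To make up for this we use a second curvature quantity.

\begin{pr}\label{pr:3}
Let $(M,g)$ be a compact Riemannian manifold of dimension $3$. Assume that the scalar curvature $s$ and the middle eigenvalue $\kappa$ of $\Ric^g$ are non-positive constants. Then every Weyl-Einstein structure on $(M,[g])$ has vanishing Lee form with respect to $g$.
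\end{pr}

\begin{proof}
Let $k:=\kappa-s/3$ be the middle eigenvalue of $E$, and consider
\[
W:=Z_{1/2}+kT=(E-A)T+\bigl(2f+\tfrac12q+k\bigr)T.
\]
By \eqref{eq:div} and \eqref{eq:first},
\[
\dv W=|E|^2+|A|^2-\kappa q+6f^2+\tfrac{13}2fq+\tfrac32q^2+k(3f+2q).
\]
The vector fields $W$ and $\frac12\grad q$ differ by a multiple of $T$. To write them symmetrically, set
\[
\psi:=f+\tfrac12q+k,\qquad \eta:=\tfrac12(q-\psi),\qquad B:=E-A+\bigl(\tfrac32\psi-k\bigr)\Id.
\]
Then $|B|^2=|E|^2+|A|^2+3(\frac32\psi-k)^2$, and substitution gives
\begin{equation}\label{eq:W}
\begin{gathered}
W=BT-\eta T,\qquad \tfrac12\grad q=BT+\eta T,\\
\dv W=|B|^2-\eta^2-\tfrac12\psi^2-\kappa q.
\end{gathered}
\end{equation}
For $0<\eps\leq1$, let $\rho:=\sqrt{q+\eps}$. Since $\rho\dv(W/\rho)=\dv W-\rho^{-2}g(W,\frac12\grad q)$, it follows from \eqref{eq:W} that
\begin{equation}\label{eq:weight}
\rho\dv\Bigl(\frac W\rho\Bigr)=|B|^2-\frac{|BT|^2}{\rho^2}-\frac12\psi^2-\kappa q-\frac{\eps\eta^2}{\rho^2}.
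\end{equation}

Fix a point of $M$ and a tangent $2$-plane orthogonal to $T$ at that point. Let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $E$, ordered by increasing eigenvalues. The unit circle of our plane meets the span of $e_1,e_2$, where $g(EX,X)\leq k$, and the span of $e_2,e_3$, where $g(EX,X)\geq k$. Hence there is a unit vector $X\perp T$ with $g(EX,X)=k$, that is, $g(BX,X)=\frac32\psi$. As $X$ and $T/\rho$ are orthogonal and of length at most $1$,
\[
|B|^2-\frac{|BT|^2}{\rho^2}\geq|BX|^2\geq\frac94\psi^2.
\]
Moreover $\eta^2\leq\frac12(\psi^2+q^2)$, and both $\eps$ and $q$ are at most $\rho^2$, so $\eps\eta^2/\rho^2\leq\frac12(\psi^2+\eps\rho^2)$. The right hand side of \eqref{eq:weight} is thus at least $\frac54\psi^2-\kappa q-\frac12\eps\rho^2$. Dividing by $\rho$ and integrating, we get
\[
\int_M\frac{\frac54\psi^2-\kappa q}{\rho}\dvol\leq\frac\eps2\int_M\rho\dvol.
\]
The numerator on the left is non-negative and independent of $\eps$, and $\rho$ is bounded above uniformly in $\eps$. Letting $\eps\to0$ yields $\psi=0$ and $\kappa q=0$.

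If $\kappa<0$, this means $T=0$. If $\kappa=0$, then $0=6\psi=2\dv T+q-2s$ by \eqref{eq:first}. Hence $\int_Mq\dvol=2s\Vol(M)\leq0$, and again $T=0$.
\end{proof}

\begin{re}
Some sign condition is necessary. On the product of a circle with the unit sphere $S^{n-1}$, the unit vector field $T$ along the circle solves \eqref{eq:WE} with $A=0$ and $f=-1/n$.
\end{re}

\section{Curvature of solvable Riemannian Lie groups}\label{s:lie}

This section provides the curvature hypotheses of the two propositions above. Let $G$ be a Lie group with Lie algebra $\mg$ and a left-invariant metric $g$. By homogeneity, the scalar curvature and the Ricci eigenvalues of $g$ are constant. We use three facts from Milnor's paper.

\begin{enumerate}
\item[(M1)] If $G$ has a discrete co-compact subgroup, then $G$ is unimodular \cite[Lemma 6.2]{Mil76}.
\item[(M2)] If $G$ is solvable, then $g$ is flat or has negative scalar curvature \cite[Theorem 3.1]{Mil76}.
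\item[(M3)] If $G$ is unimodular of dimension $3$, then $\mg$ has an orthonormal basis with
\[
[e_2,e_3]=\lambda_1e_1,\qquad[e_3,e_1]=\lambda_2e_2,\qquad[e_1,e_2]=\lambda_3e_3,
\]
and the Ricci eigenvalues are $2\mu_2\mu_3$, $2\mu_1\mu_3$ and $2\mu_1\mu_2$, where $\mu_i:=\frac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_i$ \cite[\S4, Theorem 4.3]{Mil76}.
\end{enumerate}

\begin{lem}\label{lem:middle}
If $G$ is solvable and unimodular of dimension $3$, then the middle eigenvalue of $\Ric^g$ is non-positive.
\end{lem}

\begin{proof}
Since $[\mg,\mg]\neq\mg$, one of the $\lambda_i$ in (M3) vanishes, say $\lambda_3$. Then $\mu_2=-\mu_1$, and the Ricci eigenvalues are $\pm2\mu_1\mu_3$ and $-2\mu_1^2$. At most one of them is positive.
\end{proof}

The next lemma serves only to pass from Einstein to flat metrics. It is known (see \cite{Do82}), and we recall the short argument.

\begin{lem}\label{lem:flat}
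If $G$ is solvable and unimodular and $g$ is Einstein, then $g$ is flat.
\end{lem}

\begin{proof}
The last non-zero term $\ma$ of the derived series of $\mg$ is an abelian ideal. Choose an orthonormal basis $e_1,\dots,e_n$ of $\mg$ whose first $p$ vectors span $\ma$. As $G$ is unimodular, \cite[\S7.38]{Besse} gives
\[
\Ric^g(x,x)=-\frac12\tr(\ad_x^2)-\frac12\sum_l|[x,e_l]|^2+\frac14\sum_{j,l}g([e_j,e_l],x)^2
\]
for $x\in\mg$. Sum this over $x=e_1,\dots,e_p$. The first term vanishes, because $\ad_x^2=0$ for $x\in\ma$. The second contributes $-\frac12\sum_{i,j\leq p<l}g([e_j,e_l],e_i)^2$, which cancels the part of the third where exactly one of $j,l$ is at most $p$. Hence $\sum_{i\leq p}\Ric^g(e_i,e_i)\geq0$. The Einstein constant is therefore non-negative, and $g$ is flat by (M2).
\end{proof}

\section{Weyl-Einstein structures on compact quotients of solvable Lie groups}\label{s:solv}

It remains to put these results together. Let $G$ be a solvable Lie group of dimension $n\geq3$ with a left-invariant metric $g$, and let $\Gamma\subset G$ be a discrete co-compact subgroup. The metric $g$ descends to a locally isometric metric $\bar g$ on $M:=\Gamma\backslash G$. Following \cite{BMS}, we call $(M,[\bar g])$ a {\em conformal solvmanifold} defined by $(G,g)$.

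\begin{theorem}[{cf. \cite[Theorem 4.1]{BMS}}]\label{th:main}
The conformal solvmanifold $(M,[\bar g])$ carries a Weyl-Einstein structure if and only if $g$ is Einstein. In that case the only such structure is the Levi-Civita connection of $\bar g$.
\end{theorem}

\begin{proof}
If $g$ is Einstein, then so is $\bar g$, and $\nabla^{\bar g}$ is Weyl-Einstein.

Conversely, let $\nabla$ be a Weyl-Einstein structure on $(M,[\bar g])$. By (M2), the scalar curvature of $\bar g$ is a non-positive constant. When $n=3$, the same is true of the middle Ricci eigenvalue, by (M1) and Lemma \ref{lem:middle}. Proposition \ref{pr:4} for $n\geq4$ and Proposition \ref{pr:3} for $n=3$ show that $T=0$, so $\nabla=\nabla^{\bar g}$. The symmetric trace-free part of \eqref{eq:WE} now reads $E=0$. Thus $\bar g$, and with it $g$, is Einstein.
\end{proof}

By (M1) and Lemma \ref{lem:flat}, we also recover \cite[Corollary 4.2]{BMS}.

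\begin{co}\label{co:flat}
The conformal solvmanifold $(M,[\bar g])$ carries a Weyl-Einstein structure if and only if $g$ is flat.
\end{co}

\begin{re}\label{re:dim3}
The proof in the arXiv text of \cite{BMS} uses the first integral
\[
\Scal^\nabla_{g_0}+n(n-4)|\theta_0|^2_{g_0}=K,
\]
where $g_0$ is the Gauduchon metric, $\theta_0$ its Lee form, $\Scal^\nabla_{g_0}$ the $g_0$-trace of $\Ric^\nabla$, and $K$ a constant. It shows that $K<0$ and deduces that $\Scal^\nabla_{g_0}<0$. For $n=3$ the relation reads $\Scal^\nabla_{g_0}=K+3|\theta_0|^2_{g_0}$, so this deduction requires a further argument. In that dimension the scalar curvature of a compact Weyl-Einstein manifold need not even have constant sign \cite{Ca01}. Proposition \ref{pr:3} settles this case, while Lemma \ref{lem:div} and Proposition \ref{pr:4} replace the whole of the earlier argument for $n\geq4$.
\end{re}

\end{document}
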